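\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{thm}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\SS{\mathbb{S}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\dm{\mathsf{D}^-}
\def\Mod{\operatorname{\mathsf{Mod}}}
\def\tthick{\operatorname{\mathsf{thick}^\otimes}}
\def\spc{\operatorname{Spc}}
\def\Hom{\operatorname{Hom}}
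\def\gr{\operatorname{gr}}
\def\cof{\operatorname{cofib}}
\def\fib{\operatorname{fib}}
\def\colim{\operatorname*{colim}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Thick tensor ideals of right bounded derived categories of ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A$ be a connective noetherian $\E_\infty$-ring, and let $\dm(A)$ be the category of bounded below $A$-modules with finitely generated homotopy groups.
For a discrete ring this is the right bounded derived category, and for the sphere it is the category of spectra of finite type.
We prove a valuative criterion for membership in a radical thick tensor ideal of $\dm(A)$, valid for all modules of finite height.
As a result we find all prime thick tensor ideals of $\dm(A)$ when $A$ is $ku$, $ko$, $tmf_{(p)}$ or a finitely generated algebra over a field.
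For $p$-local spectra of finite type we find all primes that omit some $BP\la n\ra$.
The proof uses two results of independent interest: a smash nilpotence theorem whose exponent does not depend on the morphism, and a theorem which replaces bounded below coefficients by coefficients of finite type.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A basic problem about a tensor triangulated category is to decide when one object can be built from another by shifts, cones, direct summands and tensor products.
Balmer \cite{B} showed that, up to tensor powers, this amounts to knowing the prime thick tensor ideals, which form the \emph{Balmer spectrum}.
Hopkins and Smith \cite{HS} solved the problem for finite spectra by means of the nilpotence theorem \cite{DHS}, and Hopkins \cite{H} and Neeman \cite{N} solved it for perfect complexes.
In these categories every object has a dual.

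Matsui and Takahashi \cite{MT} opened the study of a basic example without duals, the right bounded derived category $\dm(R)$ of a commutative noetherian ring $R$.
They classified the thick tensor ideals generated by bounded complexes, and proved that the Balmer spectrum agrees with the Zariski spectrum exactly when $R$ is artinian.
Sanders and Zhang \cite{SZ} computed the Balmer spectrum for a discrete valuation ring, in terms of the growth of torsion in homology.
Zhu \cite{Z} used their result to show that the Balmer spectra of many half-bounded categories, including that of spectra of finite type, are not noetherian.

The aim of this paper is to solve the classification problem in stable homotopy theory.
Let $A$ be a connective $\E_\infty$-ring such that $\pi_0A$ is noetherian and each $\pi_iA$ is finitely generated over it.
Let $\dm(A)$ be the category of $A$-modules $X$ such that $\pi_iX$ is finitely generated for all $i$ and vanishes for $i\ll0$.
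We work with the modules of \emph{finite height} (Definition \ref{height}).
Every $A$-module has finite height if $A$ is $ku$, $ko$, $tmf_{(p)}$ or a finitely generated algebra over a field.
Over the $p$-local sphere $\SS_{(p)}$, the spectra $BP\la n\ra$, $ko_{(p)}$, $tmf_{(p)}$ and all modules over them have finite height.

Let us describe the invariant.
An \emph{arc} is an associative $A[s]$-algebra $K$ with $\pi_*K=V[u^{\pm1}]$, where $|u|=2$ and $V$ is a discrete valuation ring with uniformizer $s$.
Filter $X\in\dm(A)$ by skeleta, and shift so that the cells have dimension at least $0$.
For an integer $\lambda\ge0$ there is an $A[s]$-module $X_\lambda$ with the same cells as $X$, in which the attaching map from a $k$-cell to an $l$-cell is multiplied by $s^{\lambda(k-l)}$.
For $\lambda\ge\lambda'$ there is a morphism $X_\lambda\to X_{\lambda'}$ which multiplies the $k$-cells by $s^{(\lambda-\lambda')k}$.
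We say that, along $K$, the module $X$ \emph{dies on $[\lambda',\lambda]$ at scale $h$} if $s^h$ annihilates the image of
$$
\pi_*(K\otimes_{A[s]}X_\lambda/s^{2h})\longrightarrow\pi_*(K\otimes_{A[s]}X_{\lambda'}/s^{2h}).
$$
Our first main result says that this information determines radical thick tensor ideals.

\begin{thmm}[Theorem \ref{main}]\label{A}
Let $X,Y\in\dm(A)$, and assume that $X$ has finite height.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
Some tensor power of $X$ lies in the thick tensor ideal of $\dm(A)$ generated by $Y$.
\item
There are $c,d\ge1$ such that the following holds for all arcs, all $h\ge1$ and all integers $h\ge\lambda_0\ge\cdots\ge\lambda_c\ge0$:
if $Y$ dies on each $[\lambda_{i+1},\lambda_i]$ at scale $h$, then $X$ dies on $[\lambda_c,\lambda_0]$ at scale $dh$.
\end{enumerate}
\end{thmm}

\noindent
Over a discrete valuation ring, essentially only the length of an interval matters.
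Over $ku$ its position matters too, and there are modules that live on one side of a critical value of $\lambda$; see Example \ref{exku}.
This is why chains of intervals appear.

Next we turn to the points of the Balmer spectrum.
A \emph{flag} consists of an arc, an integer $h\ge1$ and a sequence of integers $h\ge\lambda_0\ge\lambda_1\ge\cdots\ge0$.
An \emph{ultraflag} $\gamma$ is a family of flags with an ultrafilter on the index set.
Let $\P(\gamma)$ consist of those $X$ for which there is $d\ge1$ with the following property: for every $i$ there is $j\ge i$ such that $X$ dies on $[\lambda_j,\lambda_i]$ at scale $dh$ for almost all flags in $\gamma$.

\begin{thmm}[Proposition \ref{prime} and Theorem \ref{points}]\label{B}
Each $\P(\gamma)$ is a prime thick tensor ideal of $\dm(A)$, and every prime that omits some module of finite height is of this form.
In particular:
\begin{enumerate}[\rm(1)]
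\item
If $A$ is $ku$, $ko$, $tmf_{(p)}$ or a finitely generated algebra over a field, then the $\P(\gamma)$ are all the points of $\spc\dm(A)$.
\item
A prime thick tensor ideal of $p$-local spectra of finite type either contains all the $BP\la n\ra$ or is some $\P(\gamma)$.
\end{enumerate}
\end{thmm}

Building an infinite complex in finitely many steps requires estimates that are uniform over its skeleta.
Residue fields detect nilpotence, but give no bound on the exponent.
Arcs give one.

\begin{thmm}[Theorem \ref{nil}]\label{C}
Let $X$ be an $A$-module of finite height.
There is an integer $t$ such that $X\otimes g^{\otimes t}=0$ for every morphism $g$ of perfect $A$-modules with $K\otimes_Ag=0$ for all arcs $K$.
For $A=\SS_{(p)}$ and $X=BP\la n\ra$ one can take $t=2^n$.
\end{thmm}

\noindent
This is a statement of Brian\c con--Skoda type.
In commutative algebra such statements come from the cohomology of blow-ups; see Lipman and Teissier \cite{LT}, and the uniform theorems of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}.
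We borrow this idea.
To avoid lifting blow-ups to ring spectra, we specialize one variable at a time, so that only ordinary surfaces are blown up.

The last ingredient needs no assumption on height.
For a discrete valuation ring it is close to the observation in \cite{SZ} that multiplicities in homology are irrelevant up to tensor powers.

\begin{thmm}[Theorem \ref{ft}]\label{D}
Let $X,Y\in\dm(A)$.
If $X$ lies in the thick tensor ideal generated by $Y$ among all bounded below $A$-modules, then some tensor power of $X$ lies in the one generated by $Y$ in $\dm(A)$.
\end{thmm}

We should state the limits of these results.
They concern radical ideals only, and different ultraflags may give the same prime.
Theorem \ref{A} is false without the assumption on height (Remark \ref{sharp}), so for the sphere we describe only a part of the Balmer spectrum.

Section \ref{basic} introduces the modules $X_\lambda$ and the estimates used throughout.
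Section \ref{sect:nil} proves Theorem \ref{C} and gives the examples of modules of finite height.
In Section \ref{sect:bb} we show that condition (2) of Theorem \ref{A} implies generation with bounded below coefficients.
Section \ref{sect:ft} proves Theorem \ref{D}.
Theorems \ref{A} and \ref{B} are deduced in Section \ref{sect:cl}.

\section{Filtered modules, arcs and small morphisms}\label{basic}

This section fixes the language and collects the elementary facts that we need.

\begin{conv}
The ring $A$ and the category $\dm(A)$ are as in the Introduction, and $\Mod A$ is the stable $\infty$-category of all $A$-modules.
The objects of $\dm(A)$ are the bounded below cell modules with finitely many cells in each dimension; see \cite[\S7.2.4]{HA}.
We write $\tthick Y$ for the thick tensor ideal of $\dm(A)$ generated by $Y$, and $[-,-]$ for homotopy classes of morphisms.
A module is \emph{$n$-connective} if $\pi_i=0$ for $i<n$.

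We put $A[s]=A\otimes\Sigma^\infty_+\mathbb N$.
Tensor products of $A$-modules are taken over $A$, and those of $A[s]$-modules over $A[s]$.
The cofiber $A[s]/s^n$ is an $\E_\infty$-$A[s]$-algebra, since it comes from the pointed monoid $\{1,s,\dots,s^{n-1},0\}$.
Hence $s^n$ acts as zero on $M/s^n=M\otimes A[s]/s^n$.
\end{conv}

\begin{dfn}
A \emph{filtered module} $M$ is a functor $(\Z,\le)\to\Mod A$, $k\mapsto F_kM$, with $F_kM=0$ for $k\ll0$.
Put $|M|=\colim F_kM$ and $\gr_kM=F_kM/F_{k-1}M$.
The \emph{weights} of $M$ are the $k$ with $\gr_kM\ne0$.
Filtered modules are tensored by Day convolution, and an $A$-module is viewed as a filtered module of weight $0$.
\begin{enumerate}[(1)]
\item
We write $M\la j\ra$ for $M$ with weights raised by $j$, and $\tau^j:M\la j\ra\to M$ for the natural morphism when $j\ge0$.
We put $F_kM^{\le n}=F_{\min(k,n)}M$ and $M^{>n}=M/M^{\le n}$.
\item
We call $M$ \emph{effective} if its weights are nonnegative.
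We call it \emph{cellular} if moreover there is $d$ such that each $\gr_kM$ is a finite cell module with cells of dimensions in $[k-d,k+d]$.
\end{enumerate}
\end{dfn}

Cellular filtered modules are closed under shifts, cofibers and tensor products.
Their underlying modules are precisely the objects of $\dm(A)$.
The following form of cellular approximation will let us ignore the choice of a filtration.

\begin{lem}\label{approx}
If $M,M'$ are cellular, then $[M\la j\ra,M']\to[|M|,|M'|]$ is bijective for $j\gg0$.
\end{lem}

\begin{proof}
Choose $d$ for both modules.
Let $M''$ be the cofiber of $M'\to|M'|$, where $|M'|$ has weight $0$.
For $k\ge0$ the module $F_kM''$ is $(k+1-d)$-connective.
The mapping spectrum from $M\la j\ra$ to $M''$ is the limit of a tower with layers $\Hom_A(\gr_kM,F_{k+j}M'')$, which are $(j+1-2d)$-connective.
So it is $(j-2d)$-connective.
Since $[M\la j\ra,|M'|]=[|M|,|M'|]$, the lemma follows.
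\end{proof}

\begin{nota}\label{weights}
Let $M_1,\dots,M_n$ be filtered modules whose weights lie in intervals $I_1,\dots,I_n$ that are bounded below.
For an order-preserving function $v:I_1\times\cdots\times I_n\to\Z$ we put
$$
\textstyle(M_1,\dots,M_n)_v=\bigoplus_{m\in\Z}\ \colim_{v(k_1,\dots,k_n)\le m}F_{k_1}M_1\otimes\cdots\otimes F_{k_n}M_n.
$$
This is the Rees module of a left Kan extension along $v$.
It is an $A[s]$-module, with $s$ raising $m$ by one.
Kan extensions compose, and the Rees functor is symmetric monoidal \cite[\S3.1]{Rot}.
We thus have the following rules.
\begin{enumerate}[(a)]
\item
The construction preserves colimits in each $M_i$.
It is a functor of $v$, an inequality $v\ge v'$ giving a morphism $(-)_v\to(-)_{v'}$.
For $M_i=A\la k_i\ra$ this morphism is $s^{v(k)-v'(k)}:A[s]\to A[s]$.
\item
If $v$ depends on $k_i,k_j$ only through $k_i+k_j$, then $M_i,M_j$ can be replaced by $M_i\otimes M_j$.
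If $v$ is a sum of functions of disjoint sets of variables, then the result is the corresponding tensor product.
\end{enumerate}
For an integer $\lambda\ge0$, let $M_\lambda$ be the module given by $v(k)=\lambda k$.
The functor $M\mapsto M_\lambda$ is symmetric monoidal, and $M_0=A[s]\otimes_A|M|$.
For effective $M$ and $\lambda\ge\lambda'$ we have the \emph{transition morphism} and its cofiber
$$
\rho_M:M_\lambda\to M_{\lambda'},\qquad\Phi_{[\lambda',\lambda]}(M)=\cof\rho_M.
$$
Transition morphisms are natural, compatible with composition, and satisfy $\rho_{M\otimes M'}=\rho_M\otimes\rho_{M'}$.
Identifying $M\la j\ra_\lambda$ with $M_\lambda$, we have $(\tau^j)_\lambda=s^{j\lambda}$ and $\rho_{M\la j\ra}=s^{j(\lambda-\lambda')}\rho_M$.
\end{nota}

\begin{dfn}
An \emph{arc} is an $\E_1$-algebra $K$ in $A[s]$-modules with $\pi_*K=V[u^{\pm1}]$, where $|u|=2$ and $V$ is a discrete valuation ring with uniformizer $s$.
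Given $K$ and $h\ge1$, a cellular filtered module $M$ \emph{dies on $[\lambda',\lambda]$ at scale $h$} if $s^h\cdot\pi_*(K/s^{2h}\otimes\rho_M)=0$.
\end{dfn}

The proofs need a more flexible version of this notion.

\begin{dfn}
Fix an arc $K$ and $h\ge1$.
Put $x=s^h$ and $K_e=K/x^e$.
For an $A[s]$-module $M$ put
$$
\textstyle H(M)=\bigoplus_T[T,K\otimes M]_K,\qquad H_e(M)=\bigoplus_T[T,K_e\otimes M]_K,
$$
where $T$ runs over the isomorphism classes of perfect left $K$-modules.
Let $g:M\to N$ be a morphism of $A[s]$-modules.
\begin{enumerate}[(1)]
\item
We say that $g$ is \emph{$(a,b)$-small} if $x^ag(H(M))\subseteq x^{a+b}H(N)$.
\item
We say that $g$ is \emph{$e$-alive} if $x^{e-1}\cdot\pi_*(K_e\otimes g)\ne0$.
\end{enumerate}
\end{dfn}

Thus $(a,b)$-small means divisible by $x^b$ up to $x^a$-torsion.
The property persists when we increase $a$, decrease $b$, or compose $g$ with any morphism.

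\begin{lem}\label{small}
Let $g:M\to N$ and $g'$ be morphisms of $A[s]$-modules.
\begin{enumerate}[\rm(1)]
\item
The morphism $g$ is $(a,b)$-small if and only if $x^aH_{a+b}(g)=0$.
\item
If $g$ is $(a,b)$-small, then so is $g\otimes g'$.
If also $g'$ is $(a,b')$-small, then $g\otimes g'$ is $(a,b+b')$-small, and so is $g'g$ when it is defined.
\item
If $g$ is not $e$-alive, then it is $(e,1)$-small.
\item
If $g$ is $e$-alive, then there are $K_e$-linear morphisms $y:\Sigma^lK_e\to K_e\otimes M$ and $\phi:K_e\otimes N\to\Sigma^lK_e$ with $\phi gy=x$.
\item
If $g$ and $g'$ are $(a+3)$-alive, then $g\otimes g'$ is not $(a,3)$-small.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $e=a+b$.
The ``if'' part holds because $H(N)/x^e$ embeds in $H_e(N)$.
For the converse, $[T,K_e\otimes M]\cong[\Sigma^{-1}T/x^e,K\otimes M]$ naturally in $M$, and $T/x^e$ is a perfect module killed by $x^e$.

(2) The assertion on $g'g$ is immediate.
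Let $Z$ be an $A[s]$-module.
Any morphism $T\to K\otimes M\otimes Z$ factors through $K\otimes M\otimes Z'$ with $Z'$ perfect, and then corresponds to a morphism $T\otimes Z'^\vee\to K\otimes M$.
So $g\otimes Z$ is $(a,b)$-small.
Now use $g\otimes g'=(g\otimes1)(1\otimes g')$.

(3) As $\pi_*K$ is a graded principal ideal domain, a perfect $K$-module is a finite sum of shifts of modules $K$ and $K/s^n$.
If $n<eh$, then $K/s^n$ is killed by $x^e$.
For the other summands $T$, the $K_e$-module $T/x^e$ is free.
Hence $x^{e-1}g$ vanishes on $[T,K_e\otimes M]$, so it sends $[T,K\otimes M]$ into $x^e[T,K\otimes N]$.

(4) Choose $y\in\pi_l(K_e\otimes M)$ with $x^{e-1}g(y)\ne0$.
There is a homomorphism $V\cdot g(y)\to V/x^e$ sending $g(y)$ to $x$.
Since $\pi_*K_e=(V/x^e)[u^{\pm1}]$ is graded self-injective, it extends to $\pi_*(K_e\otimes N)$, and the extension is induced by a $K_e$-linear morphism $\phi$.

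(5) Take $y,\phi$ and $y',\phi'$ as in (4), with $e=a+3$.
Applying in turn $y'$, $y$, $g\otimes g'$, $\phi$ and $\phi'$ gives $\pm x^2\in V/x^e$.
This element is not killed by $x^a$, so (1) applies.
\end{proof}

Applying (1), and applying (3) at scale $dh$, we get the following for a cellular filtered module $M$ and any interval:
\begin{equation}\label{dict}
\rho_M\text{ is $(d,d)$-small}\ \Longrightarrow\ M\text{ dies at scale }dh\ \Longrightarrow\ \rho_M\text{ is $(2d,d)$-small}.
\end{equation}

\begin{rem}\label{ghost}
We shall use the ghost lemma (see \cite{C}) in the following form, which is a diagram chase.
Take exact triangles $M_i'\to M_i\to M_i''$ for $i=1,2,3$, with morphisms from the first to the second and from the second to the third.
If $x^aH_e(M_1''\to M_2'')=0$ and $x^{a'}H_e(M_2'\to M_3')=0$, then $x^{a+a'}H_e(M_1\to M_3)=0$.
\end{rem}

\section{Uniform smash nilpotence}\label{sect:nil}

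The goal of this section is Theorem \ref{C}.
We start with the ring spectra from which arcs will be made.

\begin{dfn}\label{height}
\begin{enumerate}[(1)]
\item
Let $E$ be an $\E_\infty$-$A$-algebra with no odd homotopy and with a unit in $\pi_2E$.
An $\E_1$-$E$-algebra $B$ such that $\pi_*E\to\pi_*B$ is surjective is called an \emph{even quotient}.
\item
A \emph{chart in $n$ variables} is an even quotient $B$ such that $\pi_0B$ is \'etale over $\O[z_1,\dots,z_n]$, where $\O$ is a field or a Dedekind domain.
\item
An $A$-module has \emph{finite height} if it lies in the thick tensor ideal of $\Mod A$ generated by finitely many charts.
\end{enumerate}
\end{dfn}

Let $B$ be an even quotient.
Every element of $\pi_0B$ comes from $E$, so for $A$-modules $C,C'$ multiplication gives a $\pi_0B$-linear map
\begin{equation}\label{mult}
\pi_0(B\otimes C)\otimes_{\pi_0B}\pi_0(B\otimes C')\to\pi_0(B\otimes C\otimes C').
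\end{equation}

\begin{rem}\label{ops}
Three operations on $\pi_0B$ are realized by even quotients that receive an algebra morphism from $B$.
\begin{enumerate}[(a)]
\item
We can adjoin a variable, by tensoring $E$ and $B$ with $\Sigma^\infty_+\mathbb N$.
\item
We can localize, by localizing $E$.
\item
We can divide by a non-zerodivisor, by lifting it to $b\in\pi_0E$ and forming $B\otimes_EE/b$.
\end{enumerate}
In (c) we use that the quotient of an $\E_\infty$-ring $E$ with no odd homotopy by any sequence of elements admits an $\E_1$-$E$-algebra structure.
This is due to Angeltveit \cite{An} for regular sequences, and to Hahn and Wilson \cite{HW} in general.
\end{rem}

The next lemma contains all the geometry we need.
For a cyclic module it is a two-dimensional Brian\c con--Skoda statement, and the proof follows the same pattern; compare \cite{LT,MMRS}.

\begin{lem}\label{surface}
Let $V$ be a discrete valuation ring with uniformizer $\varpi$.
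Let $M$ be a $V[z]$-module of finite length killed by a power of $\varpi$, and let $m\in M$.
Suppose that $m$ vanishes in $M\otimes_{V[z]}W$ for every $V[z]$-algebra $W$ which is a discrete valuation ring, dominates $V$, and is essentially of finite type over $V$.
Then $m\otimes m=0$ in $M\otimes_{V[z]}M$.
\end{lem}

\begin{proof}
We may replace $V[z]$ by its localization $S$ at a point of the support of $M$.
This is a two-dimensional regular local ring.
Let $C=(S^b\to S^r)$ be a presentation of $M$, and let $I$ be its ideal of $r\times r$ minors, which is primary to the maximal ideal.
There is a composition $p:T\to\operatorname{Spec}S$ of blow-ups at closed points such that $I\O_T$ is invertible.
The scheme $T$ is regular and $\mathbf R\Gamma(T,\O_T)=S$; see \cite[Resolution of Surfaces, \S\S3--4]{St}.

Locally on $T$ one minor generates $I\O_T$.
By Cramer's rule its columns form a basis of the image of $\O_T^b\to\O_T^r$.
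So $p^*M$ has projective dimension at most one, and its associated points are points of codimension one in the closed fiber.
The hypothesis applies to the local rings at these points.
Therefore $m$ vanishes as a section of $p^*M$.

The closed fiber has dimension at most one.
Hence there are two sections of powers of an ample line bundle with no common zero on it, and so with no common zero on $T$.
Their nonvanishing loci $U_1,U_2$ form an affine cover of $T$.
The morphism $m:\O_T\to p^*C$ of the derived category is zero on each $U_i$, so it lifts to cohomology with support in $T\setminus U_i$.
These two supports are disjoint.
Thus $m\otimes m$ vanishes in $H^0(T,p^*(C\otimes C))=H^0(C\otimes C)=M\otimes_SM$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}[Uniform Smash Nilpotence]\label{nil}
Let $X$ be an $A$-module of finite height.
There is $t\ge1$ such that $X\otimes g^{\otimes t}=0$ for every morphism $g$ of perfect $A$-modules with $K\otimes_Ag=0$ for all arcs $K$.
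If $X$ is a chart in $n$ variables, then one can take $t=2^n$.
\end{thm}

\begin{proof}
If $g^{\otimes t}$ kills $X'$ and $g^{\otimes t'}$ kills $X''$, then $g^{\otimes(t+t')}$ kills every extension of $X''$ by $X'$; see \cite[Lemma 2.5]{MT}.
So the modules for which $t$ exists form a thick tensor ideal, and it suffices to treat charts.
By duality, $g$ corresponds to an element $f\in\pi_0C$ with $C$ perfect.
For an algebra $B$, we have $B\otimes g^{\otimes t}=0$ if and only if $f^{\otimes t}$ vanishes in $\pi_0(B\otimes C^{\otimes t})$.

\begin{claim*}
Let $V$ be a discrete valuation ring with uniformizer $\varpi$.
Let $B$ be an even quotient with $\Lambda=\pi_0B$ \'etale over $V[z_1,\dots,z_n]$, and let $\n$ be a maximal ideal of $\Lambda$ containing $\varpi$.
Then $f^{\otimes2^n}$ vanishes in $\pi_0(B\otimes C^{\otimes2^n})_\n$.
\end{claim*}

We use induction on $n$.
If $n=0$, then $\Lambda_\n$ is a discrete valuation ring with uniformizer $\varpi$.
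So $B_\n\simeq B_\n[s]/(s-\varpi)$ is an arc, and the claim is the hypothesis on $g$.

Let $n>0$.
Put $C'=C^{\otimes2^{n-1}}$, and let $m$ be the image of $f^{\otimes2^{n-1}}$ in the finitely generated $\Lambda$-module $M=\pi_0(B\otimes C')$.
Let $W$ be a $V[z_1]$-algebra as in Lemma \ref{surface}, and let $w\in W$ be the image of $z_1$.
As $W$ is regular, it is the quotient of a localized polynomial ring over $V$ by a regular sequence.
Since $\Lambda$ is flat over $V$, Remark \ref{ops} gives an even quotient $B_W$ with $\pi_0B_W=\Lambda\otimes_VW$.
This is flat over $\Lambda$, so $\pi_0(B_W\otimes C')=M\otimes_VW$.

Now $B'=B_W/(z_1-w)$ is an even quotient with $\pi_0B'$ \'etale over $W[z_2,\dots,z_n]$.
The long exact sequence gives an injection
$$
M\otimes_{V[z_1]}W=(M\otimes_VW)/(z_1-w)\hookrightarrow\pi_0(B'\otimes C').
$$
By induction, the image of $m$ in the left-hand side vanishes at every maximal ideal of $\pi_0B'$ containing $\varpi$.
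Hence it vanishes modulo every power of $\varpi$.

Fix $e\ge1$ and put $\overline M=M/\n^eM$.
This module is killed by $\varpi^e$, and it has finite length over $V$ by the Nullstellensatz.
We have just shown that $m$ vanishes in $\overline M\otimes_{V[z_1]}W$ for every $W$.
By Lemma \ref{surface}, $m\otimes m$ vanishes in $\overline M\otimes_{V[z_1]}\overline M$, and so in its quotient $(M\otimes_\Lambda M)/\n^e$.
Krull's intersection theorem gives $m\otimes m=0$ in $(M\otimes_\Lambda M)_\n$.
The claim follows by \eqref{mult}.

Finally, let $B$ be a chart over $\O$, let $\n$ be a maximal ideal of $\Lambda=\pi_0B$, and let $\p$ be its preimage in $\O$.
If $\p\ne0$, we apply the claim with $V=\O_\p$.
If $\p=0$, we take $V=\operatorname{Frac}(\O)[\varpi]_{(\varpi)}$ with $\varpi$ a variable, and apply the claim to the maximal ideal $(\n,\varpi)$ of $\Lambda\otimes_\O V$.
The local ring there is faithfully flat over $\Lambda_\n$.
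In both cases $f^{\otimes2^n}$ vanishes at $\n$, which completes the proof.
\end{proof}

We close the section with the examples announced in the Introduction.
Let $MUP=\bigoplus_{i\in\Z}\Sigma^{2i}MU$ be the periodic complex bordism $\E_\infty$-ring.

\begin{prop}\label{examples}
\begin{enumerate}[\rm(1)]
\item
Let $R$ be an $\E_\infty$-$A$-algebra with no odd homotopy.
Suppose that the ring $\pi_*R$ is \'etale over a polynomial ring in finitely many variables over a field or a Dedekind domain.
Then every $R$-module has finite height over $A$.
\item
If $A$ is $ku$, $ko$, $tmf_{(p)}$ or a finitely generated commutative algebra over a field, then every $A$-module has finite height.
\item
If $A=\SS_{(p)}$, then $BP\la n\ra$ is a direct summand of a chart in $n$ variables.
The spectra $BP\la n\ra$, $ko_{(p)}$, $tmf_{(p)}$ and all modules over them have finite height.
\end{enumerate}
\end{prop}

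\begin{proof}
A module $M$ over a ring $R$ is a direct summand of $R\otimes M$, so it suffices to treat the rings themselves.

(1) Since $R$ is complex orientable, $\pi_0(R\otimes_\SS MUP)\cong(\pi_*R)[b_1,b_2,\dots]$ as ungraded rings.
The quotient by $b_1,b_2,\dots$ is a chart, and it is a free $R$-module with $R$ as a direct summand.

(2) The case of $ku$ follows from (1).
We have $ko\otimes_\SS C\eta\simeq ku$.
Likewise, there is a nonzero finite $p$-local spectrum with even cells whose tensor product with $tmf_{(p)}$ is the $p$-localization of $tmf_1(3)$, $tmf_1(2)$ or $tmf$, according as $p=2$, $p=3$ or $p\ge5$; see \cite{Ma}.
These are $\E_\infty$-$tmf$-algebras \cite{HL} whose homotopy is polynomial over $\Z_{(p)}$ on two generators of even degree.
In each case the finite spectrum generates the sphere as a thick subcategory, by the nilpotence of $\eta$ or by \cite{HS}.
So (1) gives the assertion for $ko$ and $tmf_{(p)}$.

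Let $A$ be finitely generated over a field.
By de Jong's theorem \cite[4.1, 4.2]{dJ}, each irreducible component of $\operatorname{Spec}A$ has an alteration which is smooth over a finite extension of the field.
So there is an $h$-cover $A\to R_1\times\cdots\times R_m$ with each $R_i$ as in (1).
An $h$-cover of noetherian rings generates $\Mod A$ as a thick tensor ideal \cite[Proposition 11.25]{BS}.

(3) Choose polynomial generators of $\pi_0MUP_{(p)}$ that include the classes corresponding to $v_1,\dots,v_n$, and divide by all the other generators.
The result is a chart, and it is the sum of the even suspensions of $BP\la n\ra$.
For $ko_{(p)}$ and $tmf_{(p)}$ the argument of (2) applies.
\end{proof}

\section{Generation with bounded below coefficients}\label{sect:bb}

Here we show that our numerical condition forces generation, provided that we may tensor with arbitrary bounded below modules.
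First we give the condition a name.

\begin{dfn}\label{prec}
For cellular filtered modules $X,Y$ we write $X\preccurlyeq Y$ if there are $c,d\ge1$ with the following property.
For every arc, every $h\ge1$ and all integers $h\ge\lambda_0\ge\cdots\ge\lambda_c\ge0$, if $Y$ dies on each $[\lambda_{i+1},\lambda_i]$ at scale $h$, then $X$ dies on $[\lambda_c,\lambda_0]$ at scale $dh$.
\end{dfn}

For the rest of this section we fix a cellular filtered module $Y$.
Although $Y$ need not have a dual, the functor $Y\otimes-$ on \emph{effective} filtered modules has a left adjoint $L$.
Indeed, $Y^{\le k}$ has a dual $(Y^{\le k})^\vee$ with weights in $[-k,0]$, and for effective $Z$ we have
$$
F_k(Y\otimes Z)=F_k(Y^{\le k}\otimes Z)=\Hom((Y^{\le k})^\vee\la k\ra,Z).
$$
So $L$ exists, and $L(C\la k\ra)=C\otimes(Y^{\le k})^\vee\la k\ra$ for each $A$-module $C$.

\begin{nota}
For an effective filtered module $M$ we put $N(M)=\fib(M\to Y\otimes LM)$, and write $\kappa_M:N(M)\to M$ for the natural morphism.
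\end{nota}

The functor $N$ preserves colimits.
By adjunction, every morphism $\eta:M\to Y\otimes Z$ with $Z$ effective satisfies $\eta\kappa_M=0$.

\begin{lem}\label{bounded}
Let $W$ be cellular and $r\ge1$.
Then $|N^rW|$ is bounded below and is a sequential colimit of perfect modules.
The cofiber of $|N^rW|\to|W|$ is an $r$-fold extension of modules $|Y|\otimes Z$ with $Z$ bounded below.
\end{lem}

\begin{proof}
Consider the effective $M$ for which there is $d$ such that each $\gr_kM$ is $(k-d)$-connective and built from countably many cells.
This class is closed under fibers and under $Y\otimes-$.
It is closed under $L$, because $L$ preserves colimits and $\gr_jL(C\la k\ra)=C\otimes(\gr_{k-j}Y)^\vee$ for $j\ge0$.
The underlying module of such an $M$ is bounded below and has countably many cells.
\end{proof}

The following proposition is the key point of this section.
It shows that a single class of $Y$ which persists across an interval makes $\kappa_M$ small there, for all $M$ at once.

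\begin{prop}\label{key}
Fix an arc and a scale, and let $\lambda\ge\lambda'\ge0$.
If $\rho_Y:Y_\lambda\to Y_{\lambda'}$ is $3$-alive, then $\Phi_{[\lambda',\lambda]}(\kappa_M)$ is $(2,1)$-small for every effective filtered module $M$.
\end{prop}

\begin{proof}
Write $\Phi=\Phi_{[\lambda',\lambda]}$, and take $y,\phi$ for $\rho_Y$ as in Lemma \ref{small}(4).
The class $y$ comes from $K_3\otimes(Y^{\le m})_\lambda$ for some $m$.
Put $D=(Y^{\le m})^\vee$.
Coevaluation gives morphisms of filtered modules
$$
M\to M\otimes D\otimes Y\to Z\otimes Y,\qquad Z=(M\otimes D)^{>-1}.
$$
Their composition $\eta$ satisfies $\eta\kappa_M=0$, as $Z$ is effective.

Put $w(k)=\max(\lambda k,\lambda'k)$ and $w'(k)=\lambda'k$.
For any filtered module $Q$ put $\Psi(Q)=\cof(Q_w\to Q_{w'})$.
The functor $\Psi$ agrees with $\Phi$ on effective modules, and it vanishes on modules whose weights are at most $0$.
In particular $\Psi(M\otimes D)\simeq\Phi(Z)$.

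Let $v$ be $w$ or $w'$.
The slopes of $v$ lie between $\lambda'$ and $\lambda$, so for $i\ge0$, $j\le0$ and $k\ge0$ we have
$$
v(i+j+k)\ \ge\ v(i+j)+\lambda'k\ \ge\ v(i)+\lambda j+\lambda'k.
$$
By Notation \ref{weights} we obtain morphisms
\begin{equation}\label{row}
M_v\to(M\otimes D\otimes Y)_v\to(M\otimes D)_v\otimes Y_{\lambda'}\to M_v\otimes D_\lambda\otimes Y_{\lambda'},
\end{equation}
and the inequality $w\ge w'$ gives a morphism from the row for $w$ to the row for $w'$.

Let us identify the composition \eqref{row}.
Let $\iota:A[s]\to D_\lambda\otimes Y_{\lambda'}$ correspond to $(Y^{\le m})_\lambda\to Y_\lambda\to Y_{\lambda'}$.
For $v=w$ we have
$$
w(i+j+k)\ge\lambda(i+j+k)\ge w(i)+\lambda j+\lambda'k.
$$
So the composition passes through $(M\otimes D\otimes Y)_\lambda=M_\lambda\otimes D_\lambda\otimes Y_\lambda$, and it equals $M_\lambda\otimes\iota$.
For $v=w'$ the functor $(-)_v$ is monoidal, so the composition is $M_{\lambda'}\otimes\iota'$ with $\iota'$ independent of $M$.
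When $M=A$, the morphism $M_w\to M_{w'}$ is the identity of $A[s]$.
Comparing the two rows in this case shows $\iota'=\iota$.

The morphisms $y$ and $\phi$ define a $K_3$-linear morphism $K_3\otimes D_\lambda\otimes Y_{\lambda'}\to K_3$.
After a change of sign if necessary, it sends $\iota$ to $x$.
Tensor \eqref{row} with $K_3$ and compose with this morphism.
We get an endomorphism of the arrow $K_3\otimes M_\lambda\to K_3\otimes M_{\lambda'}$ whose two components are multiplication by $x$.
Let $\theta$ be the induced endomorphism of the cofiber $K_3\otimes\Phi(M)$.
Then $\theta-x$ belongs to an endomorphism of an exact triangle whose other two components vanish.
Hence $(\theta-x)^2=0$, that is, $x^2=(2x-\theta)\theta$.

On the other hand, $\theta$ factors through the morphism obtained by tensoring
$$
\Phi(M)\to\Psi(M\otimes D)\otimes Y_{\lambda'}\simeq\Phi(Z)\otimes Y_{\lambda'}
$$
with $K_3$.
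The middle morphism of \eqref{row} is natural with respect to $M\otimes D\to Z$, so the displayed morphism factors through $\Phi(\eta)$.
It follows that $\theta\circ(K_3\otimes\Phi(\kappa_M))=0$, whence $x^2(K_3\otimes\Phi(\kappa_M))=0$.
Lemma \ref{small}(1) finishes the proof.
\end{proof}

We now combine this proposition with uniform smash nilpotence.

\begin{thm}\label{bb}
Let $X$ be a cellular filtered module such that $|X|$ has finite height and $X\preccurlyeq Y$.
Then some tensor power of $|X|$ lies in the thick tensor ideal generated by $|Y|$ among the bounded below $A$-modules.
\end{thm}

\begin{proof}
Take $c,d$ as in Definition \ref{prec}, and put
$$
a=12c+6d,\qquad e=a+2,\qquad r=6ce,\qquad W=X\la2\ra^{\otimes e}.
$$
Let $P\to N^rW$ be a morphism from a compact effective filtered module, that is, one with finitely many weights and perfect graded pieces.
Since $N$ preserves filtered colimits, the composition $P\to W$ can be written as
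$$
P=P^r\to P^{r-1}\to\cdots\to P^0\to W,
$$
where each $P^j$ is compact and effective, and $P^{j+1}\to P^j$ factors through $\kappa_{P^j}$.
Choose $n\ge2$ bounding the weights of all the $P^j$, and put $\nu=n^2$ and $m=\nu e$.
The module $\Phi_{[\lambda',\lambda]}(P^j)$ is an extension of modules killed by $s^{(\lambda-\lambda')k}$ for $0\le k\le n$.
Therefore
\begin{equation}\label{tors}
s^{(\lambda-\lambda')\nu}\text{ acts as zero on }\Phi_{[\lambda',\lambda]}(P^j).
\end{equation}
The morphism $P\to W$ factors through $W^{\le m}$.
This gives a morphism $g:|P|\to F_mW$ of perfect $A$-modules.

\begin{claim}\label{c1}
For every arc $K$ and every scale $h$ divisible by $\nu$, the morphism $A[s]\otimes_Ag$ is $(e-1,1)$-small.
\end{claim}

\begin{proof}[Proof of Claim]
Put $\mu_0=h/\nu$.
Given $\mu_i$, let $\mu_{i+1}$ be the least $\lambda\in[\mu_i,h]$ such that $Y_\lambda\to Y_{\mu_i}$ is not $3$-alive.
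If there is no such $\lambda$, let $\mu_{i+1}=h$.
Put $\mu=\mu_{3c}$.

We first show that $X\la2\ra_\mu\to X\la2\ra_{\mu_0}$ is $(6d,1)$-small.
If $\mu=h$, then it is divisible by $s^{2(h-\mu_0)}$, and so by $x$.
If $\mu<h$, then each $Y_{\mu_{i+1}}\to Y_{\mu_i}$ with $i<3c$ is $(3,1)$-small by Lemma \ref{small}(3).
The composition of three of them is $(3,3)$-small.
By \eqref{dict}, $Y$ dies at scale $3h$ on each of the $c$ intervals $[\mu_{3i},\mu_{3i+3}]$.
So $X$ dies on $[\mu_0,\mu]$ at scale $3dh$, and \eqref{dict} gives the assertion.
By Lemma \ref{small}(2) the morphism $W_\mu\to W_{\mu_0}$ is $(6d,e)$-small, whence
\begin{equation}\label{one}
x^{6d}H_e(W_\mu\to W_{\mu_0})=0.
\end{equation}

Next, whenever $\mu_{i+1}>\mu_i$, cut $[\mu_i,\mu_{i+1}]$ at $\mu_{i+1}-1$.
This divides $[\mu_0,\mu]$ into at most $6c$ intervals $J$.
On each of them, either $\rho_Y$ is $3$-alive or the length is one.
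The morphism $\Phi_J(P^{j+1})\to\Phi_J(P^j)$ is $(2,1)$-small, by Proposition \ref{key} in the first case and by \eqref{tors} in the second.
So $x^2$ kills the map induced on $H_e\Phi_J$ by any $e$ consecutive morphisms $P^{j+1}\to P^j$.
The functor $\Phi_{[\mu_0,\mu]}$ is an iterated extension of the functors $\Phi_J$.
As $r=6ce$, Remark \ref{ghost} yields
\begin{equation}\label{two}
x^{12c}H_e\Phi_{[\mu_0,\mu]}(P\to W)=0.
\end{equation}
By \eqref{two}, the image of $x^{12c}H_e(P_{\mu_0})$ in $H_e(W_{\mu_0})$ comes from $H_e(W_\mu)$.
Then \eqref{one} gives $x^aH_e(P_{\mu_0}\to W_{\mu_0})=0$.

It remains to pass from $\mu_0$ to $0$ and from $W$ to $W^{\le m}$.
Let $\xi\in H_e(P_0)$.
By \eqref{tors}, $x\xi$ lifts to some $\xi'\in H_e(P_{\mu_0})$.
The image of $x^a\xi'$ in $H_e((W^{\le m})_{\mu_0})$ vanishes in $H_e(W_{\mu_0})$, so it comes from $H_e(\Sigma^{-1}(W^{>m})_{\mu_0})$.
The transition morphism $(W^{>m})_{\mu_0}\to(W^{>m})_0$ is divisible by $s^{\mu_0m}=x^e$, so it is zero on $H_e$.
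Hence $x^{a+1}\xi$ maps to zero in $H_e((W^{\le m})_0)$.
As $a+1=e-1$, the claim follows from Lemma \ref{small}(1).
\end{proof}

\begin{claim}\label{c2}
One has $K\otimes_Ag^{\otimes e}=0$ for every arc $K$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $g$ correspond to $f\in\pi_0C$ with $C$ perfect.
Decompose $\pi_0(K\otimes_AC)$ into cyclic $V$-modules.
Then the image of $f$ has the form $\sum_is^{\epsilon_i}\xi_i$, where the $\xi_i$ generate distinct summands $V/s^{n_i}$ and $\epsilon_i<n_i\le\infty$.

Put $q=e\nu$.
Adjoining a $q$-th root $\sigma$ of $s$ gives an arc $K\otimes_{A[s]}A[\sigma]$ with uniformizer $\sigma$, and it is flat over $K$.
Apply Claim \ref{c1} to this arc at the scale $h=q\epsilon_i+\nu$.
We find that $\sigma^{(e-1)h+q\epsilon_i}$ is divisible by $\sigma^{eh}$ modulo $\sigma^{qn_i}$.
As $q\epsilon_i<h$, this forces
$$
qn_i\le(e-1)h+q\epsilon_i<qe\epsilon_i+q.
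$$
Thus $n_i\le e\epsilon_i$ for all $i$.
Now $f^{\otimes e}$ is a sum of terms $s^{\epsilon_{i_1}+\cdots+\epsilon_{i_e}}\xi_{i_1}\cdots\xi_{i_e}$.
In each term the power of $s$ kills the factor $\xi_i$ with the least $\epsilon_i$.
\end{proof}

Let $t$ be given by Theorem \ref{nil} for $|X|$.
Claim \ref{c2} shows that $|X|\otimes g^{\otimes et}=0$, and $et$ does not depend on $P$.
Write $\alpha:|N^rW|\to|W|$ for the natural morphism, and put $\psi=|X|\otimes\alpha^{\otimes et}$.
Since $N^rW$ is the filtered colimit of the modules $P$, the morphism $\psi$ is phantom: it kills every morphism from a perfect module.
By duality, $\psi\otimes1$ and $1\otimes\psi$ are phantom as well.

The source of $\psi\otimes\psi$ is a sequential colimit of perfect modules, by Lemma \ref{bounded}.
The telescope triangle shows that $1\otimes\psi$ factors through a direct sum of perfect modules, on which $\psi\otimes1$ vanishes.
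Hence $\psi\otimes\psi=0$.
So its target, a tensor power of $|X|$, is a direct summand of its cofiber.
This cofiber is a finite extension of tensor products of $\cof\alpha$ with bounded below modules.
Lemma \ref{bounded} now gives the theorem.
\end{proof}

\section{Reduction to coefficients of finite type}\label{sect:ft}

The coefficients $|LM|$ used above may have infinitely many cells in a single dimension.
In this section we remove this defect by passing to a tensor power.
No arcs are involved.
We fix a connective module $Y\in\dm(A)$.

\begin{dfn}
For integers $r\ge0$ and $d$, let $\B(r,d)$ be the class of $A$-modules having an $r$-step filtration whose subquotients are of the form $Y\otimes Z$, with $Z$ a $(-d)$-connective module.
Define $\F(r,d)$ in the same way, requiring also that each $Z$ lie in $\dm(A)$.
A morphism is \emph{$(r,d)$-null} if it factors through an object of $\F(r,d)$.
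\end{dfn}

\begin{lem}\label{null}
\begin{enumerate}[\rm(1)]
\item
For each $j\ge0$, let $g_j$ be an $(r,d)$-null morphism and let $Z_j\in\dm(A)$ be $j$-connective.
Then $\bigoplus_jg_j\otimes Z_j$ is $(r,d)$-null.
\item
Let $M_1\to M_2\to M_3$ be morphisms, and let $M_2'\to M_2\to M_2''$ be an exact triangle.
If $M_1\to M_2''$ is $(r,d)$-null and $M_2'\to M_3$ is $(r',d)$-null, then $M_1\to M_3$ is $(r+r',d)$-null.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A direct sum of objects of $\dm(A)$ whose connectivities tend to infinity lies in $\dm(A)$.

(2) Let the two morphisms factor through $Q''\in\F(r,d)$ and $Q'\in\F(r',d)$.
Pull the triangle back along $Q''\to M_2''$, and push it out along $M_2'\to Q'$.
Then $M_1\to M_3$ factors through the resulting extension of $Q''$ by $Q'$.
\end{proof}

For a sequence $P=(P_0\to P_1\to\cdots)$ and a tower $T=(T_0\leftarrow T_1\leftarrow\cdots)$ of $A$-modules we put
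$$
\textstyle P\star T=\cof\bigl(\bigoplus_{j\ge0}P_j\otimes T_{j+1}\to\bigoplus_{j\ge0}P_j\otimes T_j\bigr),
$$
where the morphism is the difference of the two induced by $P$ and by $T$.
This construction is exact in each variable.
It gives $P_0\otimes T_0$ if $P$ is constant, and $(\colim P)\otimes T_0$ if $T$ is constant.

\begin{rem}\label{star}
Let $P\to P'\to P''$ be two morphisms of sequences, both termwise $(r,d)$-null.
If each $T_j$ is a $j$-connective object of $\dm(A)$, then $P\star T\to P''\star T$ is $(2r,d)$-null.
This follows from Lemma \ref{null}, applied to the triangle defining $P'\star T$.
The same holds with the roles of sequences and towers exchanged.
\end{rem}

To make an induction possible, we prove a statement about morphisms with uniform bounds.

\begin{prop}\label{descent}
For all $r,d\ge0$ there are $n\ge1$ and $r',d'\ge0$ with the following property.
If a morphism $g:X\to X'$ of connective objects of $\dm(A)$ factors through an object of $\B(r,d)$, then $g^{\otimes n}$ is $(r',d')$-null.
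\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
Let $n,r',d'$ be the integers for $(r-1,d)$, and put $c=r'+n$ and $\delta=d'+n(d+1)$.
Suspending $d+1$ times, we see that the induction hypothesis applies to morphisms of $(-d-1)$-connective objects too, with $d'$ replaced by $\delta$.
Let $g$ factor through $Q\in\B(r,d)$.
We proceed in three steps.

(a) \emph{If $X^{(j)}$ is a skeleton of $X$, then $(X^{(j)}\to X')^{\otimes n}$ is $(c,\delta)$-null.}

Take a triangle $Q'\to Q\to Y\otimes Z$ with $Q'\in\B(r-1,d)$ and $Z$ $(-d)$-connective.
The morphism $X^{(j)}\to Y\otimes Z$ factors through $Y\otimes Z'$ for some perfect $(-d)$-connective module $Z'$.
Put $G=\fib(X^{(j)}\to Y\otimes Z')$, which is a $(-d-1)$-connective object of $\dm(A)$.
The morphism $G\to X'$ factors through $Q'$, so its $n$-th tensor power is $(r',\delta)$-null.
The cofiber of $G^{\otimes n}\to(X^{(j)})^{\otimes n}$ lies in $\F(n,\delta)$.
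Now apply Lemma \ref{null}(2).

(b) \emph{If $M=\tau_{<j}X'$ is a Postnikov truncation of $X'$, then $(X\to M)^{\otimes n}$ is $(c,\delta)$-null.}

Take a triangle $Y\otimes Z\to Q\to Q''$ with $Q''\in\B(r-1,d)$ and $Z$ $(-d)$-connective.
The morphism $Y\otimes Z\to M$ factors through $Y\otimes Z'$, where $Z'=\tau_{\ge-d}\Hom_A(Y,M)$.
As $M$ is bounded above, each homotopy group of $Z'$ depends only on a finite skeleton of $Y$.
Hence $Z'\in\dm(A)$.
Put $G=\cof(Y\otimes Z'\to M)$.
The morphism $X\to G$ factors through $Q''$, so its $n$-th tensor power is $(r',\delta)$-null.
The fiber of $M^{\otimes n}\to G^{\otimes n}$ lies in $\F(n,\delta)$.
Apply Lemma \ref{null}(2) again.

(c) \emph{The morphism $g^{\otimes4n}$ is $(4c,\delta+1)$-null.}

Write $g^{\otimes2n}:U\to U'$, and put $P_j=(X^{(j)})^{\otimes2n}$ and $M_j=(\tau_{<j}X')^{\otimes2n}$.
Note that $M_0=0$.
The modules
$$
R_j=\cof(P_j\to U),\qquad T_j=\fib(U'\to M_j)
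$$
are $j$-connective objects of $\dm(A)$, and $T_0=U'$.
Let $M^\circ$ be the tower with $M^\circ_0=0$ and $M^\circ_j=U$ for $j>0$, and put $T^\circ=\fib(U\to M^\circ)$.
Then $g^{\otimes2n}$ induces morphisms $M^\circ\to M$ and $T^\circ\to T$, and $g^{\otimes4n}$ is the composition
$$
U\star T^\circ\to U\star T\to U'\star T.
$$
We apply Lemma \ref{null}(2) to the triangle $P\star T\to U\star T\to R\star T$.

Treat the first $n$ and the last $n$ tensor factors in turn.
By (a), this writes $P\to U'$ as a composition of two termwise $(c,\delta)$-null morphisms of sequences.
By (b), it does the same for the morphism of towers $M^\circ\to M$.
Remark \ref{star} shows that $P\star T\to U'\star T$ and $R\star M^\circ\to R\star M$ are $(2c,\delta)$-null.
Since $\colim R=0$, the functor $R\star-$ kills constant towers.
So $R\star T^\circ\to R\star T$ is the desuspension of $R\star M^\circ\to R\star M$, and it is $(2c,\delta+1)$-null.
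The morphism $U\star T^\circ\to R\star T$ factors through it.
This proves (c), and the induction is complete.
\end{proof}

\begin{thm}\label{ft}
Let $X,Y\in\dm(A)$.
If $X$ lies in the thick tensor ideal generated by $Y$ among the bounded below $A$-modules, then some tensor power of $X$ lies in $\tthick Y$.
\end{thm}

\begin{proof}
We may assume that $X$ and $Y$ are connective.
The hypothesis says that $X$ is a direct summand of an object of some $\B(r,d)$.
Apply Proposition \ref{descent} to the identity of $X$.
\end{proof}

\section{Classification of radical and prime thick tensor ideals}\label{sect:cl}

In this final section we construct the primes $\P(\gamma)$ and prove Theorems \ref{A} and \ref{B}.
Flags and ultraflags are as in the Introduction, and ``almost all'' refers to the ultrafilter.
For a flag $(K,h,\lambda_\bullet)$ and $i\le j$ we write $\rho_M^{ij}:M_{\lambda_i}\to M_{\lambda_j}$ for the transition morphism.

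\begin{dfn}
Let $\gamma$ be an ultraflag.
A cellular filtered module $M$ is \emph{$\gamma$-short} if there is $a$ with the following property: for all $i$ and $b$ there is $j\ge i$ such that $\rho_M^{ij}$ is $(a,b)$-small for almost all flags.
Let $\P(\gamma)$ be the subcategory of $\dm(A)$ formed by the modules $|M|$ with $M$ $\gamma$-short.
\end{dfn}

By Lemma \ref{small}(2) it is enough to test $b=1$.
By \eqref{dict}, the condition is the same as the one in the Introduction.

\begin{prop}\label{prime}
Whether $M$ is $\gamma$-short depends only on $|M|$.
The subcategory $\P(\gamma)$ is a prime thick tensor ideal of $\dm(A)$.
\end{prop}

\begin{proof}
If $M$ is short, then so are its shifts and the modules $M\la n\ra$ with $n\ge0$.
So is $M\otimes M'$ for every cellular $M'$, by Lemma \ref{small}(2).
The unit $A$ is not short, because its transition morphisms are identities.

Suppose that $|M|$ is a direct summand of $|M'|$ and that $M'$ is short.
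By Lemma \ref{approx}, for suitable $n,n'$ the morphism $\tau^n:M\la n\ra\to M$ factors through $M'\la n'\ra$.
Then $s^{n\lambda_i}\rho^{ij}_M$ factors through $\rho^{ij}_{M'\la n'\ra}$.
As $\lambda_i\le h$, so does $x^n\rho_M^{ij}$.
Hence $\rho^{ij}_M$ is $(a+n,b)$-small whenever $\rho^{ij}_{M'}$ is $(a,b+n)$-small, and $M$ is short.
This proves the first assertion and closure under direct summands.

By Lemma \ref{approx}, each exact triangle of $\dm(A)$ lifts to a triangle $M'\to M\to M''$ of cellular filtered modules.
Suppose that $M'$ and $M''$ are short, with a common constant $a$.
Given $i$ and $b$, choose $j$ and then $l$ so that $\rho^{ij}_{M''}$ and $\rho^{jl}_{M'}$ are $(a,a+b)$-small for almost all flags.
By Lemma \ref{small}(1) and Remark \ref{ghost}, $\rho_M^{il}$ is $(2a,b)$-small for these flags.
So $M$ is short, and $\P(\gamma)$ is a proper thick tensor ideal.

Finally, suppose that neither $M$ nor $M'$ is short, and fix $a$.
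There is $i$ such that, for each $j\ge i$, the morphism $\rho_M^{ij}$ fails to be $(a+3,1)$-small for almost all flags.
This remains true when $i$ is increased, so we can use the same $i$ for $M'$.
By Lemma \ref{small}(3) and (5), for each $j\ge i$ the morphism $\rho^{ij}_{M\otimes M'}$ fails to be $(a,3)$-small for almost all flags.
As $a$ is arbitrary, $M\otimes M'$ is not short.
\end{proof}

The failure of the relation $\preccurlyeq$ supplies flags.

\begin{lem}\label{flag}
Let $X,Y$ be cellular filtered modules with $X\not\preccurlyeq Y$, and let $n\ge1$.
Then there is a flag such that $Y$ dies on $[\lambda_{i+1},\lambda_i]$ at scale $h$ for all $i<n$, while $\rho_X^{0j}$ is not $(a,1)$-small for any $a,j\le n$.
\end{lem}

\begin{proof}
It suffices to arrange that $\rho_X^{0n}$ is not $(n,1)$-small.
A finite chain extends to a flag by repeating its last term.
So if there were no such flag, then $\rho_X$ would be $(n,1)$-small across any $n$ consecutive intervals in $[0,h]$ on which $Y$ dies at scale $h$.
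It would be $(n,n)$-small across any $n^2$ of them.
By \eqref{dict} we would have $X\preccurlyeq Y$, with $c=n^2$ and $d=n$.
\end{proof}

We have now everything needed for our two main theorems.

\begin{thm}\label{main}
Let $X,Y\in\dm(A)$ be equipped with any cellular filtrations, and assume that $X$ has finite height.
Then some tensor power of $X$ lies in $\tthick Y$ if and only if $X\preccurlyeq Y$.
\end{thm}

\begin{proof}
The ``if'' part follows from Theorems \ref{bb} and \ref{ft}.
Suppose that $X\not\preccurlyeq Y$.
Choose a flag for each $n$ by Lemma \ref{flag}, and choose a nonprincipal ultrafilter on the positive integers.
The resulting ultraflag $\gamma$ satisfies $Y\in\P(\gamma)$ and $X\notin\P(\gamma)$.
Since $\P(\gamma)$ is prime, no tensor power of $X$ lies in $\tthick Y$.
\end{proof}

\begin{thm}\label{points}
Let $\P$ be a prime thick tensor ideal of $\dm(A)$.
If some object $X_0\in\dm(A)$ of finite height lies outside $\P$, then $\P=\P(\gamma)$ for an ultraflag $\gamma$.
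\end{thm}

\begin{proof}
Fix a set of representatives of the objects of $\dm(A)$, and a cellular filtration on each.
Let $I$ be the directed set of triples $(S,T,n)$, where $S$ is a finite set of representatives in $\P$, $T$ is a finite set of representatives outside $\P$ containing $X_0$, and $n\ge1$.

For such a triple, let $Y$ be the direct sum of the members of $S$, and let $X$ be the tensor product of the members of $T$.
Then $X$ has finite height.
As $\P$ is prime, no tensor power of $X$ lies in $\tthick Y$.
Theorem \ref{main} gives $X\not\preccurlyeq Y$, and we choose a flag for $X,Y,n$ by Lemma \ref{flag}.
Let $\gamma$ be the family of these flags, with an ultrafilter on $I$ that contains every set $\{\beta\mid\beta\ge\alpha\}$.

Let $Y'\in\P$ and $i\ge0$.
Then $Y'$ dies on $[\lambda_{i+1},\lambda_i]$ at scale $h$ whenever $Y'\in S$ and $n>i$.
Hence $Y'\in\P(\gamma)$.
Let $X'\notin\P$ and $a,j\ge0$.
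Whenever $X'\in T$ and $n\ge a,j$, the morphism $\rho^{0j}_{X'}$ is not $(a,1)$-small, since otherwise $\rho_X^{0j}$ would be so by Lemma \ref{small}(2).
Hence $X'\notin\P(\gamma)$.
\end{proof}

Proposition \ref{examples} now gives the special cases listed in Theorem \ref{B}.
When $A$ itself has finite height, the whole Balmer spectrum is described.

\begin{cor}
Suppose that $A$ has finite height, as is the case for $ku$, $ko$, $tmf_{(p)}$ and finitely generated algebras over a field.
\begin{enumerate}[\rm(1)]
\item
The radical thick tensor ideal generated by a class of objects of $\dm(A)$ consists of those $X$ such that $X\preccurlyeq Y$ for some finite direct sum $Y$ of members of the class.
\item
The points of $\spc\dm(A)$ are the ideals $\P(\gamma)$.
The sets $\{\P(\gamma)\mid M\text{ is $\gamma$-short}\}$, with $M$ cellular, form a basis of open sets.
\end{enumerate}
\end{cor}

\begin{proof}
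Every $A$-module has finite height, so Theorems \ref{main} and \ref{points} apply to all objects and all primes.
The last assertion is the definition of the topology in \cite{B}.
\end{proof}

Let us compare the classical case with that of a ring spectrum.

\begin{ex}\label{exku}
(1) Let $A$ be a discrete valuation ring with uniformizer $\varpi$, and place $X=\Sigma^nA/\varpi^\ell$ in weight $n$.
Take an arc along which $\varpi$ has valuation $q$.
Then $X$ fails to die on $[\lambda',\lambda]$ at scale $h$ exactly when
$$
h+n(\lambda-\lambda')<\min(q\ell,2h).
$$
So the scale measures the Loewy length $\ell$, and the length of the interval measures the degree $n$.
These are the two quantities compared in \cite{SZ}.

(2) Let $A=ku_{(p)}$, with Bott class $\beta$.
Let $U$ be the cell module with generators $t^i$ of dimension $2i$ for $i\ge0$, and relations $pt^i=\beta t^{i-1}$ for $i\ge1$.
Give the $i$-th generator and the $i$-th relation weight $2i$.
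Let $G$ be the fiber of $t^0:A\to U$.
For $q\ge1$, Remark \ref{ops} gives an arc $K$ with $p=s^{2q}$ and $\beta=u$.
Then $K\otimes U_\lambda$ has no odd homotopy, and
$$
\pi_0(K\otimes U_\lambda)=V[t]/(s^{2q}t-s^{2\lambda}).
$$
Modulo a submodule killed by $p$, this is $V$ if $\lambda\ge q$, and it is the fraction field of $V$ if $\lambda<q$.
Hence, at any scale $h>2q$, the module $U$ fails to die on $[\lambda',\lambda]$ exactly when $\lambda'\ge q$, and $G$ fails to die exactly when $\lambda<q$.
So $U\oplus G$ dies on $[q-1,q]$, while $A$ never dies.
Yet $A\in\tthick(U\oplus G)$.
This shows that one cannot always take $c=1$ in Theorem \ref{A}.
\end{ex}

\begin{rem}\label{sharp}
The assumption on height in Theorem \ref{main} cannot be dropped.
Let $A=X=\SS_{(p)}$ and $Y=BP$, with the skeletal filtrations.
As $BP$ has only even cells, the unit $K\to K\otimes_ABP$ splits for every arc $K$.
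So $BP$ never dies, and $X\preccurlyeq Y$ holds vacuously.
However, $BP$ annihilates the Brown--Comenetz dual of the sphere \cite[\S7]{HP}.
Therefore $\SS_{(p)}\notin\tthick BP$.
\end{rem}

\end{document}
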